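\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\I{\mathbb{I}}
\def\P{\mathbb{P}}
\def\S{\mathbb{S}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cP{\mathcal{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Germ}{Germ}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Nilpotent K-theory of rings and of the sphere}
\author{Claude}
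\date{Autonomous unpublished manuscript}

\begin{abstract}
Adem, G\'omez, Lind and Tillmann filtered the spaces $Q_0(\S^0)=B\Sigma_\infty^+$ and $BGL_\infty(R)^+$ by infinite loop spaces $X_q$ built from subgroups of nilpotency class less than $q$, and left the terms of these filtrations undetermined. We show that $X_q$ always has the mod $p$ homology of the nilpotent classifying space $B(q,G_\infty)$. It is the plus construction of that space for the symmetric groups and for rings of positive characteristic, whereas for commutative rings of characteristic zero the two differ rationally.

We then compute the $v_n$-periodic homotopy groups of $X_q$ for all primes and all $n\ge1$. For $q\ge 3$ they agree with those of $BG_\infty^+$. For $q=2$ they are the locally constant functions on $\Z_p$ that take values in the periodic homotopy of $BG_\infty^+$ and vanish at zero. The computation rests on a descent theorem for the $T(n)$-localized K-theory of simplicial $E_\infty$-spaces.
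\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a discrete group and let $q\ge2$. The simplices $(g_1,\dots,g_k)$ of the bar construction whose entries generate a subgroup of nilpotency class less than $q$ form a subcomplex $B(q,G)\subset BG$. These complexes are due to Adem, Cohen and Torres-Giese \cite{ACT}. They increase with $q$, and the first of them is the classifying space for commutativity.

By a \emph{stable family} $G_-$ we mean a sequence of discrete groups $G_m$, with $G_0=1$, together with block sums and symmetries that make $\cG=\bigsqcup_m BG_m$ a permutative groupoid with objects $(\N,+)$. Examples are the symmetric groups $\Sigma_m$, the groups $GL_m(R)$ for any ring $R$, wreath products $G\wr\Sigma_m$, and automorphism groups of free groups. Put $G_\infty=\colim_m G_m$, and let $\I$ be the category of finite sets and injections. Adem, G\'omez, Lind and Tillmann \cite{AGLT} showed that the spaces
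\[
X_q=\hocolim_{\I}B(q,G_-)
\]
form a sequence of infinite loop spaces
\[
X_2\to X_3\to\cdots\to \hocolim_\I BG_-\simeq BG_\infty^+ .
\]
For the classical compact Lie groups they identified the corresponding spaces with $B(q,G_\infty)$, using paths in the group to show that permutations act trivially on homology. No such argument is available for discrete groups, and $\Sigma_3$ already acts non-trivially on the homology of $B(2,\Sigma_3)$. In \cite[Section 4]{AGLT} they expect that the natural map
\[
\iota\colon B(q,G_\infty)\longrightarrow X_q
\]
is not a homology isomorphism for the general linear groups, and they leave open the homotopy type of $X_q$ for the symmetric groups. Our first theorem shows that any failure of $\iota$ is purely rational, and decides for which commutative rings it occurs.

\begin{theorem}\label{thmA}
Let $G_-$ be a stable family and $q\ge2$.
\begin{enumerate}
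\item For every prime $p$, the group $G_\infty$ acts trivially by conjugation on $H_*(B(q,G_\infty);\F_p)$, and $\iota$ is an isomorphism on mod $p$ homology.
\item Suppose that the $G_m$ are torsion groups, or that $G_m=GL_m(R)$ for a ring $R$ of positive characteristic. Then $\iota$ is an isomorphism on integral homology and induces an equivalence $B(q,G_\infty)^+\simeq X_q$.
\item If $G_m=GL_m(R)$ for a commutative ring $R$ of characteristic zero, then $\iota$ is not injective on $H_1(-;\Q)$.
\end{enumerate}
\end{theorem}

In particular $B(q,\Sigma_\infty)^+$ is an infinite loop space for every $q$, as in the Barratt--Priddy--Quillen theorem for $B\Sigma_\infty^+$.

Our second theorem computes the periodic homotopy groups of all the spaces $X_q$. For an integer $a$, raising every entry of a commuting tuple to the $a$-th power defines a self-map $\phi^a$ of $B(2,G)$, and hence of $X_2$. For an abelian group $A$, let $C_0(\Z_p,A)$ be the group of locally constant functions $\Z_p\to A$ that vanish at $0$.

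\begin{theorem}\label{thmB}
Let $G_-$ be a stable family, $p$ a prime, $n\ge1$, and $V$ a finite complex of type $n$ at $p$ with a $v_n$-self map.
\begin{enumerate}
\item For $q\ge3$ the map $X_q\to BG_\infty^+$ induces an isomorphism
\[
v_n^{-1}\pi_*(X_q;V)\cong v_n^{-1}\pi_*(BG_\infty^+;V).
\]
\item For $q=2$ there is an isomorphism
\[
v_n^{-1}\pi_*(X_2;V)\cong C_0\bigl(\Z_p,\,v_n^{-1}\pi_*(BG_\infty^+;V)\bigr),
\]
under which evaluation at $a\in\Z$ is induced by $\phi^a$ followed by $X_2\to BG_\infty^+$.
\end{enumerate}
\end{theorem}

Thus the subgroups of class two in the symmetric groups recover the periodic stable homotopy groups of spheres at every height. Those in the groups $GL_m(R)$ recover the $v_1$-periodic K-theory of an arbitrary ring $R$. The two cases of the theorem reflect the solutions $a\in\Z_p$ of the law $(xy)^a=x^ay^a$: every $a$ is a solution in abelian groups, and only $0$ and $1$ are solutions in the free nilpotent group of class two. We also obtain two statements that involve no periodic localization.

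\begin{corollary}\label{corC}\mbox{}
\begin{enumerate}
\item For every $q\ge2$ there is a splitting of spaces $B(q,\Sigma_\infty)^+\simeq Q_0(\S^0)\times W_q$. The homotopy groups of $W_q$ are torsion, and for $q\ge3$ all its $v_n$-periodic homotopy groups vanish.
\item If $F$ is an algebraically closed field of characteristic different from $p$, then $B(2,GL_\infty(F))$ has the mod $p$ homology of $\prod_{j\ge1}BU\langle 2j\rangle$.
\end{enumerate}
\end{corollary}

The closest earlier results concern Lie groups and $q=2$. Gritschacher \cite{Gr1} showed that $B(2,U)$ is the infinite loop space of $ku\wedge\mathbb{CP}^\infty$, and Gritschacher and Hausmann \cite{GH} treated the orthogonal group. The $K(1)$-localization of $ku\wedge \mathbb{CP}^\infty_+$ is a ring of continuous functions on $\Z_p$, so Theorem \ref{thmB}(2) is a counterpart of Gritschacher's theorem for all stable families and all heights. The spectra in Section \ref{sec:periodic} are modelled on his. Okay and Williams \cite{OW} showed that the Friedlander--Mislin comparison fails for $B(2,G)$ but holds after taking homotopy orbits for conjugation. Corollary \ref{corC}(2) is a stable comparison in which no orbits are taken. The deepest input to Theorem \ref{thmB} is the affineness theorem of Barthel, Carmeli, Schlank and Yanovski \cite{BCSY}, which extends work of Hopkins and Lurie \cite{HL}. We do not determine the part of $\pi_*X_q$ that is invisible to periodic localization.

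The paper is organized as follows. Section \ref{sec:germs} shows that germs of homomorphisms out of free nilpotent groups form a mod $p$ acyclic space, a fact on which both theorems depend. Section \ref{sec:action} proves Theorem \ref{thmA}. Section \ref{sec:descent} establishes the descent theorem, and Section \ref{sec:periodic} deduces Theorem \ref{thmB} from it. Corollary \ref{corC} is proved in Section \ref{sec:applications}.

\section{Free nilpotent groups and germs of homomorphisms}\label{sec:germs}

\subsection{The cosimplicial groups}
Fix $q\ge2$. For a non-empty set $S$ let $F(S)$ be the group with generators $e_{st}$, for $s,t\in S$, and relations $e_{st}e_{tu}=e_{su}$. It is free on the elements $e_{s_0t}$ with $t\ne s_0$, for any $s_0\in S$. Let $\Pi(S)$ be its largest quotient of class less than $q$. For $N\ge1$ let $\Pi(S)^N$ be the subgroup generated by the $N$-th powers, and put $Q^N(S)=\Pi(S)/\Pi(S)^N$. These groups are functorial in $S$. Injections of non-empty sets have retractions, and so induce injections of groups.

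Taking $S=[k]=\{0,\dots,k\}$ gives cosimplicial groups $F_\bullet$, $\Pi_\bullet$, $\Pi^N_\bullet$ and $Q^N_\bullet$, and
\[
B(q,G)=\Hom(\Pi_\bullet,G).
\]
The groups $Q_k^N$ are finite, and they are $p$-groups if $N$ is a power of $p$.

\begin{lemma}\label{lem:functions}
For a pointed set $U$, the simplicial set $\Map_*(Q^N_\bullet,U)$ of pointed functions is contractible.
\end{lemma}

\begin{proof}
For faces $\tau,\tau'\subset[k]$ we have $Q^N(\tau)\cap Q^N(\tau')=Q^N(\tau\cap\tau')$, where the right side is the trivial group if the faces are disjoint. To see this, apply a retraction $[k]\to\tau$ that sends the complement of $\tau$ to a single point, chosen in $\tau'$ if possible. A map $\partial\Delta^k\to\Map_*(Q^N_\bullet,U)$ is therefore a pointed function on the union of the subgroups $Q^N(\tau)$ for the proper faces $\tau$. Any such function extends to $Q_k^N$.
\end{proof}

\subsection{Germs}
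Let $\cP$ be a set of primes, and call a product of primes in $\cP$ a $\cP$-number. For a group $G$ define the simplicial set
\[
\Germ_\cP(G)=\colim_N\Hom(\Pi_\bullet^N,G),
\]
where $N$ runs through the $\cP$-numbers, ordered by divisibility.

\begin{proposition}\label{prop:germs}
For every group $G$ and every $p\in\cP$, the space $\Germ_\cP(G)$ is $\F_p$-acyclic. If $G$ is a torsion group and $\cP$ is the set of all primes, it is a point.
\end{proposition}

\begin{proof}
We use standard facts about finitely generated nilpotent groups and their localizations, for which see \cite{HMR}. A homomorphism from $\Pi_k^N$ to a torsion group has finite image. It is therefore trivial on some $\Pi_k^{N'}$, which proves the last statement.

Let $\mathcal N$ be the poset of finitely generated subgroups of $G$ of class less than $q$. Every homomorphism $\Pi_k^N\to G$ factors through a least member of $\mathcal N$, namely its image. Hence
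\[
\hocolim_{H\in\mathcal N}\Germ_\cP(H)\longrightarrow\Germ_\cP(G)
\]
is a weak equivalence. As $\mathcal N$ has a least element, we may assume that $G$ is itself finitely generated of class less than $q$.

Let $G\to G'$ be the localization that inverts the primes in $\cP$. Its kernel is a finite $\cP$-group, and every element of $G'$ has a $\cP$-power in its image. The space $BG'$ is $\F_p$-acyclic. The inclusions $\Pi_k^N\subset\Pi_k$ become isomorphisms after localization, so we obtain a simplicial map
\[
\Germ_\cP(G)\longrightarrow\Hom(\Pi_\bullet,G')=BG'.
\]
We show that it is bijective.

Fix $\psi\colon\Pi_k\to G'$ and consider the projection $f\colon A=\Pi_k\times_{G'}G\to\Pi_k$. The germs that map to $\psi$ are the germs of sections of $f$. The group $A$ is finitely generated and nilpotent, hence residually finite, and $\ker f$ is a finite $\cP$-group. So there is a $\cP$-number $M$ such that $f$ is injective on the subgroup $A^M$ generated by the $M$-th powers. Every element of $\Pi_k$ has a $\cP$-power in $f(A^M)$. The index $N$ of $f(A^M)$ is therefore a $\cP$-number, and since this subgroup is subnormal it contains $\Pi_k^N$. This gives a section over $\Pi_k^N$. Any two sections over a subgroup $\Pi_k^{N'}$ carry $\Pi_k^{N'M}$ into $A^M$, and so they agree on $\Pi_k^{N'M}$.
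\end{proof}

\section{The action of the infinite symmetric group}\label{sec:action}

We first treat wreath products. The effect of adding one letter to an infinite set of letters is governed by the orbit of that letter, and we show that the space of such orbits is acyclic. In Sections \ref{ss:orbits} and \ref{ss:wreath}, $G$ is a group and homology has coefficients in $\F_p$. If $G$ is a torsion group, everything holds with coefficients in $\Z$ as well.

\subsection{The space of pointed orbits}\label{ss:orbits}
For a set $U$, let $G\wr\Sigma_U$ be the group of right $G$-equivariant bijections of $U\times G$ that are the identity over the complement of a finite subset of $U$. Put $B(U)=B(q,G\wr\Sigma_U)$.

If $U$ has a base point $*$, we define another simplicial set $Y(U)$. A $k$-simplex $y$ consists of a finite subset $O_y\subset U$ containing $*$, and an action of $\Pi_k$ on $O_y\times G$ by right $G$-maps that is transitive on $O_y$. A simplicial operator restricts the action and then passes to the orbit of $*$. Note that $Y(U)$ has a single vertex.

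\begin{proposition}\label{prop:orbits}
If $U$ is countably infinite, then $Y(U)$ is acyclic.
\end{proposition}

\begin{proof}
Let $Y^N\subset Y(U)$ consist of the simplices $y$ for which $\Pi_k^N$ acts trivially on $O_y$. These are subcomplexes whose union is $Y(U)$.

\emph{Step 1: an acyclic target.} Let $C^N_k$ be the set of actions of $\Pi_k$ on $Q_k^N\times G$ by right $G$-maps that cover left translation on $Q_k^N$. Equivalently, it is the set of functions $c\colon\Pi_k\times Q_k^N\to G$ with $c(gg',t)=c(g,g't)c(g',t)$. These sets form a simplicial set $C^N$. The simplicial group $\Map_*(Q^N_\bullet,G)$ acts freely on $C^N$ by
\[
(hc)(g,t)=h(gt)\,c(g,t)\,h(t)^{-1},
\]
and $c\mapsto c(-,1)$ identifies the quotient with $\Hom(\Pi^N_\bullet,G)$. Put
\[
D^N=\Map_*(Q_\bullet^N,U)\times C^N .
\]
By Lemma \ref{lem:functions}, the map $D^N\to\Hom(\Pi^N_\bullet,G)$ is a weak equivalence. By Proposition \ref{prop:germs}, applied to the set of all primes, $\colim_ND^N$ is acyclic.

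A $k$-simplex $y$ of $Y^N$ has an orbit map $\lambda\colon Q_k^N\to O_y$, $t\mapsto t\cdot *$. Pulling the action back along $\lambda$ gives an element $c\in C_k^N$. The rule $y\mapsto(\lambda,c)$ defines simplicial maps $\alpha\colon Y^N\to D^N$ that are compatible as $N$ varies.

\emph{Step 2: relabelling.} Let $E$ be the contractible simplicial set with $E_k=\Map([k],\N)$, and let $E'\subset E$ be the semi-simplicial set of strictly increasing maps. As in Segal's unravelling construction \cite{Segal}, the projection $Z\times E'\to Z$ is a homology isomorphism for every simplicial set $Z$. Indeed, by induction over skeleta it is enough to consider $Z=\Delta^j$. In that case $Z\times E'$ is the order complex of $[j]\times\N$, where $(i,s)<(i',s')$ means $i\le i'$ and $s<s'$, and this poset is directed.

Fix $N$ and put $U'=U\times Q^N(\N)$, with base point $(*,1)$. A simplex $v\in E_k$ makes $\Pi_k$ act on $Q^N(\N)$ by left translation. Define
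\[
\mu\colon Y(U)\times E\longrightarrow Y(U')
\]
by sending $(y,v)$ to the diagonal action on $O_y\times Q^N(\N)\times G$, restricted to the part lying over the orbit of $(*,1)$. On $Y(U)\times\{0\}$ this is the map $j$ induced by the inclusion $U\times\{1\}\subset U'$. Hence $\mu$ is homotopic to the projection to $Y(U)$ followed by $j$.

If $v\in E'_k$, then $v_*\colon Q_k^N\to Q^N(\N)$ is injective. So for $(\lambda,c)\in D_k^N$ the pointed map $(\lambda,v_*)\colon Q^N_k\to U'$ is injective, and we can transport the action $c$ to its image. This defines a semi-simplicial map $\beta\colon D^N\times E'\to Y(U')$. By construction,
\begin{equation}\label{eq:factor}
\mu=\beta\circ(\alpha\times1)\quad\text{on } Y^N\times E'.
\end{equation}

\emph{Step 3: conclusion.} Let $z$ be a homology class of $Y(U)$ of positive degree. It comes from some $Y^N$, and by Step 1 we may enlarge $N$ so that $\alpha_*z=0$. The corresponding class in $Y^N\times E'$ is killed by $\alpha\times1$, so \eqref{eq:factor} gives $j_*z=0$. A cycle representing $z$ involves only a finite subset of $U$. Choose a pointed bijection $b\colon U'\to U$ such that $b(u,1)=u$ for all $u$ in that subset. Then $z=b_*j_*z=0$.
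\end{proof}

\subsection{Wreath products and stable families}\label{ss:wreath}

\begin{proposition}\label{prop:wreath}
All injections $S\to S'$ between two countably infinite sets induce the same map $H_*(B(S))\to H_*(B(S'))$, and this map is an isomorphism.
\end{proposition}

\begin{proof}
The statement is clear in degree zero. Assume that it holds in degrees less than $r$. Let $U=S\sqcup\{*\}$. We first show that $H_r(B(S))\to H_r(B(U))$ is surjective.

Restriction to the orbit of $*$ is a simplicial map $\pi\colon B(U)\to Y(U)$. Filter $B(U)$ by the preimages $B_s$ of the skeleta of $Y(U)$, so that $B_0=B(S)$. A non-degenerate $s$-simplex $y$ of $Y(U)$ may be regarded as a map $\Delta^s\to B(O_y)$, and block sum gives
\[
\chi_y\colon\Delta^s\times B(U\setminus O_y)\longrightarrow B(U).
\]
Degeneracy operators do not change orbits. Hence a simplex of $B(U)$ lying over a degeneracy $\theta^*y$ is uniquely the sum of $\theta^*y$ and a simplex of $B(U\setminus O_y)$. It follows that $B_s$ is obtained from $B_{s-1}$ by attaching the spaces $\Delta^s\times B(U\setminus O_y)$ along $\partial\Delta^s\times B(U\setminus O_y)$. We obtain a spectral sequence
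\[
E^1_{s,t}=\bigoplus_yH_t(B(U\setminus O_y))\Longrightarrow H_{s+t}(B(U)).
\]

Over the $i$-th face of $\Delta^s$, the action on $O_y$ splits into the simplex $d_iy$ of $Y(U)$ and a remainder, which is a map $\Delta^{s-1}\to B(O_y\setminus O_{d_iy})$. The remainder is null-homotopic. So $d^1$ is the alternating sum, over the non-degenerate faces, of the maps induced by the inclusions $U\setminus O_y\subset U\setminus O_{d_iy}$. For $t<r$ the inductive hypothesis now identifies $E^1_{*,t}$ with the normalized chains of $Y(U)$ with constant coefficients $H_t(B(S))$. By Proposition \ref{prop:orbits}, $E^2_{s,t}=0$ for $s>0$ and $t<r$. Therefore $H_r(B_0)\to H_r(B(U))$ is surjective.

By iteration, every class in $H_r(B(S'))$ comes from $B(S'\setminus T)$, for any given finite set $T$. So the finitely supported permutations of $S'$ act trivially on $H_r(B(S'))$. Every class in $H_r(B(S))$ comes from a finite subset of $S$, and on that subset any two injections $S\to S'$ differ by such a permutation. Hence all injections induce the same map in degree $r$. One of them is a bijection, which completes the induction.
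\end{proof}

\begin{lemma}\label{lem:trivial}
Let $G_-$ be a stable family and let $A$ be an abelian group. If $\Sigma_\infty$ acts trivially on $H_*(B(q,G_\infty);A)$, then $\iota$ is an isomorphism on $H_*(-;A)$. If this holds for $A=\Z$, then $\iota$ induces an equivalence $B(q,G_\infty)^+\simeq X_q$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the monoid of injections $\N\to\N$. By an observation of J.~Smith, the homotopy colimit of an $\I$-space is the homotopy orbit space for an action of $\mathcal M$ on a model of its telescope; see \cite[Prop.~2.2.9]{Shipley} and \cite[Section 2]{SS}. Applied to the one-point $\I$-space, this shows that $B\mathcal M$ is contractible. On any given homology class, an injection acts in the same way as some element of $\Sigma_\infty$. So $\mathcal M$ acts trivially on homology, and the homotopy orbit spectral sequence gives the first claim.

If the action on integral homology is trivial, then $\pi_1B(q,G_\infty)$ has perfect commutator subgroup and $B(q,G_\infty)^+$ is a component of a loop space, by \cite[Prop.~1.2]{Gr2}; see also \cite[Remark 3.2]{AGLT}. The induced map $B(q,G_\infty)^+\to X_q$ is then a homology isomorphism of simple spaces.
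\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(1), and of (2) for torsion groups]
Take $g\in G_\infty$ and $z\in H_*(B(q,G_\infty))$, and choose $m$ so that both come from $G_m$. The permutative structure gives a homomorphism $G_m\wr\Sigma_\infty\to G_\infty$. By Proposition \ref{prop:wreath}, the class $z$ equals its copy in the second block of size $m$. That block commutes with $g$, so $g$ fixes $z$. Now apply Lemma \ref{lem:trivial}.
\end{proof}

\subsection{Rational homology of general linear groups}
A map that is an isomorphism on rational homology and on mod $p$ homology for all $p$ is an isomorphism on integral homology. Moreover $\iota_*$ is invariant under $\Sigma_\infty$, so in that case $\Sigma_\infty$ acts trivially on integral homology. In view of Lemma \ref{lem:trivial}, the next proposition therefore finishes the proof of Theorem \ref{thmA}(2). Its proof is an elementary algebraic analogue of Gleason's theorem on measures on projections \cite{Gleason}; compare \cite{BMR}.

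\begin{proposition}\label{prop:charp}
If $R$ is an algebra over $\Lambda=\Z/c$ for some $c\ge1$, then $GL_\infty(R)$ acts trivially on $H_*(B(q,GL_\infty(R));\Q)$.
\end{proposition}

\begin{proof}
Let $r\ge1$ and assume the statement in degrees less than $r$. Fix $m$, put $G=GL_m(R)$, and write $R^\infty=R^m\otimes_\Lambda\Lambda^\infty$. A finite idempotent matrix $e$ over $\Lambda$ defines a homomorphism
\[
i_e\colon G\to GL_\infty(R),\qquad g\mapsto g\otimes e+1\otimes(1-e).
\]
We write $i_j$ for $i_e$ when $e$ is the matrix unit $E_{jj}$. Fix $z\in H_r(B(q,G);\Q)$ and put $\nu(e)=(i_e)_*z$. Then $h\cdot\nu(e)=\nu(heh^{-1})$ for $h\in GL_\infty(\Lambda)$. As in the preceding proof, it is enough to show that $\nu(E_{11})=\nu(E_{22})$.

Write the coproduct of $z$ as $z\otimes1+1\otimes z+\sum z'\otimes z''$, where $z'$ and $z''$ have degree less than $r$. Then
\[
\nu(E_{11}+E_{22})=\nu(E_{11})+\nu(E_{22})+\kappa,\qquad \kappa=\sum(i_1\times i_2)_*(z'\times z'').
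\]
Apply the inductive hypothesis to the copy of $GL_\infty(R)$ on the blocks other than the second. It shows that $\kappa$ is unchanged if $i_1$ is replaced by $i_j$ with $j\ge3$. In the same way $i_2$ can then be replaced by $i_{j+1}$. Since $j$ is arbitrary, $\kappa$ is fixed by $GL_\infty(\Lambda)$. Thus
\begin{equation}\label{eq:measure}
\nu(e+e')=\nu(e)+\nu(e')+\kappa
\end{equation}
whenever the pair $(e,e')$ is conjugate to $(E_{11},E_{22})$.

Let $e_1,e_2,\dots$ be the standard basis of $\Lambda^\infty$, with dual basis $e_1^*,e_2^*,\dots$. For $u$ in the span of $e_2,e_3,\dots$ put
\[
f(u)=\nu((e_1+u)e_1^*)-\nu(E_{11}).
\]
Given two such vectors $u$ and $w$, choose $j\ge 2$ beyond their supports. Then
\[
(e_1+u)e_1^*+(e_j+w)e_j^*=(e_1+u+e_j+w)e_1^*+(e_j+w)(e_j^*-e_1^*),
\]
and on each side the two summands form a pair conjugate to $(E_{11},E_{22})$. By \eqref{eq:measure}, the difference $f(u+w+e_j)-f(u)$ does not depend on $u$. That is,
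\[
f(u+w+e_j)=f(u)+f(w+e_j).
\]
Taking $w=0$ gives $f(u+e_j)=f(u)+f(e_j)$ for all $u$ supported below $j$. Substituting this in both sides yields $f(u+w)=f(u)+f(w)$. So $f$ is a homomorphism from a torsion group to a rational vector space, and $f=0$.

In particular $\nu(E_{11})$ is fixed by $1+E_{21}$. The function $e\mapsto\nu(e^{T})$ also satisfies \eqref{eq:measure}, so $\nu(E_{11})$ is fixed by $1-E_{12}$ as well. The group generated by these two matrices contains a signed transposition, which conjugates $E_{11}$ to $E_{22}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(3)]
Choose a homomorphism from $R$ to an algebraically closed field $F$ of characteristic zero. For $g\in GL_m(F)$ let $P_\lambda(g)$ be the projection onto the generalized $\lambda$-eigenspace, and put
\[
\ell(g)=\sum_\lambda\lambda\otimes P_\lambda(g)\ \in\ F^\times\otimes_\Z M_\infty(F).
\]
This is compatible with stabilization and conjugation.

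We claim that $\ell$ is a homomorphism on every nilpotent subgroup. Let $H$ be the Zariski closure of such a subgroup. Its identity component is the product of a torus $T$ and a unipotent group \cite[Thm.~10.6]{Borel}. Each element of $H$ acts on the character lattice of $T$ unipotently and with finite order, so $T$ is central in $H$. The weight spaces $V_\chi$ of $T$, with projections $P_\chi$, are therefore $H$-invariant. Every $g\in H$ has a power in the identity component, so its eigenvalues on $V_\chi$ agree up to roots of unity. Hence
\[
\ell(g)=\sum_\chi\det(g|_{V_\chi})\otimes\frac{P_\chi}{\dim V_\chi},
\]
which proves the claim.

It follows that $\ell$ induces a $\Sigma_\infty$-equivariant homomorphism from $H_1(B(q,GL_\infty(R));\Q)$ to $F^\times\otimes M_\infty(F)$. For $g=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ we find
\begin{equation}\label{eq:ell}
\ell(g)=\frac{3+\sqrt5}{2}\otimes\frac1{\sqrt5}\begin{pmatrix}1&2\\2&-1\end{pmatrix}\neq0 .
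\end{equation}
So $g$ and its copy in the next $2\times2$ block define different classes. These classes have the same image under $\iota_*$.
\end{proof}

\section{Descent for cosimplicial $p$-groups}\label{sec:descent}

From now on we work with $\infty$-categories, and we fix a prime $p$ and a height $n\ge1$. Let $L$ denote $T(n)$-localization. Colimits and tensor products of $T(n)$-local spectra are formed in the $T(n)$-local category, and $|-|$ denotes geometric realization.

The category of $E_\infty$-spaces is semiadditive. It has a tensor product that preserves colimits in each variable, whose unit is the groupoid $\P$ of finite sets. The functor $K$ that sends an $E_\infty$-space to the spectrum of its group completion is symmetric monoidal and preserves colimits \cite{GGN}. We write $\cC^T$ for the $E_\infty$-space of maps from a space $T$ to $\cC$.

Let $Q_\bullet$ be a cosimplicial finite $p$-group with $Q_0=1$. Then the totalization of $BQ_\bullet$ is the finite set of cocycles
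\[
Z=\Tot BQ_\bullet=\{a\in Q_1 : d^1a=d^2a\cdot d^0a\}.
\]

\begin{theorem}\label{thm:descent}
Let $T^\bullet\to BQ_\bullet$ be a map of cosimplicial spaces, with homotopy fiber $T_a^\bullet$ over $a\in Z$. For every $E_\infty$-space $\cC$, restriction is an equivalence
\[
|LK(\cC^{T^\bullet})|\longrightarrow\prod_{a\in Z}|LK(\cC^{T_a^\bullet})| .
\]
\end{theorem}

Clausen, Mathew, Naumann and Noel \cite{CMNN} proved that the $T(n)$-localized K-theory of suitable stable categories commutes with homotopy fixed points for $p$-groups. For $E_\infty$-spaces the corresponding statement is false, already for $\P$. We show that the error disappears upon realization.

\subsection{Homotopy fixed points}
For an $E_\infty$-space $\cD$ with an action of a finite group $Q$, consider the comparison map
\[
\gamma_\cD\colon\pi_*LK(\cD^{hQ})\longrightarrow\pi_*(LK\cD)^{hQ}.
\]
Since $\cD^{hQ}$ is a module over $\P^{hQ}=\P^{BQ}$, this is a map of modules over the ring homomorphism $\gamma_\P$.

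\begin{lemma}\label{lem:idempotent}
The map $\gamma_\cD$ is surjective. There is an idempotent $e\in\pi_0LK(\P^{BQ})$ such that $\ker\gamma_\cD=(1-e)\,\pi_*LK(\cD^{hQ})$ for all $\cD$.
\end{lemma}

\begin{proof}
By semiadditivity there is a norm map $\cD_{hQ}\to\cD^{hQ}$, where the orbits are formed in $E_\infty$-spaces \cite[Section 6.1.6]{HA}. Applying $LK$ gives
\[
\tr_\cD\colon\pi_*(LK\cD)_{hQ}\longrightarrow\pi_*LK(\cD^{hQ}).
\]
Colimit-preserving functors between semiadditive categories are compatible with norm maps \cite[Section 3.2]{CSY}. So $\gamma_\cD\circ\tr_\cD$ is induced by the norm of $LK\cD$, which is an equivalence by Kuhn's theorem on the vanishing of $T(n)$-local Tate constructions \cite{Kuhn}. Thus $\gamma_\cD$ is surjective, and its kernel meets the image of $\tr_\cD$ trivially.

Put $M=\cD^{hQ}$, with the trivial action. Compatibility of norms with the functor $-\otimes M$ and with the equivariant map $M\to\cD$ gives a commutative square
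\[
\begin{CD}
\P_{hQ}\otimes M @>>> \cD_{hQ}\\
@VVV @VVV\\
\P^{hQ}\otimes M @>>> \cD^{hQ}
\end{CD}
\]
whose bottom row is the module structure. Hence multiplication by any element in the image of $\tr_\P$ takes values in the image of $\tr_\cD$.

Let $e$ be the element in the image of $\tr_\P$ with $\gamma_\P(e)=1$. Multiplication by $1-e$ takes values in $\ker\gamma_\cD$. If $y\in\ker\gamma_\cD$, then $ey$ lies both in this kernel and in the image of $\tr_\cD$, so $ey=0$. This identifies the kernel, and the case $\cD=\P$, $y=1-e$ shows that $e$ is idempotent.
\end{proof}

The next lemma uses a connectivity argument familiar from Quillen's work on simplicial rings \cite{Quillen}.

\begin{lemma}\label{lem:ideal}
Let $J_\bullet$ be an ideal in a simplicial commutative ring $R_\bullet$, such that $J_0=0$ and each $J_k$ is generated by an idempotent. If $M_\bullet$ is a simplicial $R_\bullet$-module with $J_kM_k=M_k$ for all $k$, then $\pi_*M_\bullet=0$.
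\end{lemma}

\begin{proof}
Each $J_k$ is projective over $R_k$, and $J_k\otimes_{R_k}M_k=M_k$. Realization commutes with derived tensor products, so $|M_\bullet|\simeq|J_\bullet|\otimes_{|R_\bullet|}|M_\bullet|$. Since $\pi_0J_\bullet=0$, if the homotopy groups of $|M_\bullet|$ vanish below some degree, then they vanish in that degree too.
\end{proof}

\subsection{Proof of the descent theorem}
Call a space a \emph{finite $p$-groupoid} if it is a finite disjoint union of classifying spaces of finite $p$-groups. Such spaces are closed under finite limits. For a local system $E$ of $T(n)$-local spectra on a space $A$, write $C^*(A;E)$ for its limit, and put $C^*(A)=C^*(A;L\S)$. We use the following special case of \cite[Thm.~B]{BCSY}.
\begin{itemize}
\item[(a)] For a finite $p$-groupoid $A$, the functor $C^*(A;-)$ is an equivalence from local systems of $T(n)$-local spectra on $A$ to $T(n)$-local $C^*(A)$-modules.
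\item[(b)] For maps $A'\to A\leftarrow A''$ of finite $p$-groupoids, the natural map $C^*(A')\otimes_{C^*(A)}C^*(A'')\to C^*(A'\times_AA'')$ is an equivalence.
\end{itemize}
The inverse of the equivalence in (a) is its left adjoint $M\mapsto L\S\otimes_{C^*(A)}M$, and this carries extension of scalars to pullback of local systems. So for a map $f\colon A'\to A$ of finite $p$-groupoids the natural map
\begin{equation}\label{eq:basechange}
C^*(A')\otimes_{C^*(A)}C^*(A;E)\longrightarrow C^*(A';f^*E)
\end{equation}
is an equivalence.

\begin{proof}[Proof of Theorem \ref{thm:descent}]
The rule $t\mapsto\cC^{T^k_t}$ is a local system $\cD_k$ of $E_\infty$-spaces on $BQ_k$, whose limit is $\cC^{T^k}$. Put $E_k=LK\cD_k$. The map in the theorem factors as
\begin{equation}\label{eq:twosteps}
|LK(\cC^{T^\bullet})|\longrightarrow|C^*(BQ_\bullet;E_\bullet)|\longrightarrow\prod_{a\in Z}|LK(\cC^{T^\bullet_a})| .
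\end{equation}
All the constructions and module structures involved are functorial in the map $T^k\to BQ_k$. We show that both maps in \eqref{eq:twosteps} are equivalences.

Let $R_\bullet=\pi_0LK(\P^{BQ_\bullet})$, and let $J_\bullet\subset R_\bullet$ be the kernel of $\gamma_\P$. We have $J_0=0$ because $Q_0=1$. Let $\Phi_k$ be the fiber of $LK(\cC^{T^k})\to C^*(BQ_k;E_k)$. By Lemma \ref{lem:idempotent}, $\pi_*\Phi_k=\ker\gamma_{\cD_k}$, and each simplicial module $\pi_t\Phi_\bullet$ satisfies the hypotheses of Lemma \ref{lem:ideal}. The spectral sequence of the simplicial spectrum $\Phi_\bullet$ therefore has $E^2=0$. So $|\Phi_\bullet|$ is trivial, and the first map is an equivalence.

By (b), the functor $C^*$ takes finite limits of finite $p$-groupoids to finite colimits of $T(n)$-local commutative algebras. The partial totalization $\Tot_jBQ_\bullet$ is a finite limit, and it equals $Z$ for $j\ge2$ because the spaces $BQ_k$ are $1$-types. Realizations of commutative algebras are computed on underlying spectra, so
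\[
|C^*(BQ_\bullet)|\simeq\colim_jC^*(\Tot_jBQ_\bullet)\simeq C^*(Z).
\]
As realization commutes with relative tensor products, the map
\[
|C^*(BQ_\bullet;E_\bullet)|\longrightarrow\bigl|C^*(Z)\otimes_{C^*(BQ_\bullet)}C^*(BQ_\bullet;E_\bullet)\bigr|
\]
is an equivalence. By \eqref{eq:basechange} for the maps $Z\to BQ_k$, it is the second map in \eqref{eq:twosteps}.
\end{proof}

\section{The periodic homotopy groups}\label{sec:periodic}

\subsection{Nilpotent K-theory of a symmetric monoidal groupoid}
For a symmetric monoidal groupoid $\cC$ define
\[
k_q(\cC)=|K(\cC^{B\Pi_\bullet})| .
\]
The points of $\Tot B\Pi_\bullet$ are the integers $a$ such that $(e_{01}e_{12})^a=e_{01}^ae_{12}^a$ in $\Pi_2$. They include $0$ and $1$, and they include all integers if $q=2$. Evaluation at such a point is a map
\[
\epsilon_a\colon k_q(\cC)\longrightarrow K(\cC).
\]
For the groupoid $\cG$ of a stable family, $k_q(\cG)$ is the spectrum of the $E_\infty$-space $\bigsqcup_mB(q,G_m)_{hG_m}$. The map $\epsilon_0$ is induced by the projections to $BG_m$. On $B(q,G_m)$, the map $\epsilon_1$ is induced by the inclusion into $BG_m$. For $q=2$ we have $\epsilon_a=\epsilon_1\circ\phi^a$, where $\phi^a$ is induced by multiplication by $a$ on $\Pi_\bullet$.

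Let $Z^r=\Tot BQ_\bullet^{p^r}\subset\Z/p^r$, and put $Z_q=\lim_rZ^r\subset\Z_p$.

\begin{lemma}\label{lem:cocycles}
We have $Z_2=\Z_p$, and $Z_q=\{0,1\}$ for $q\ge3$.
\end{lemma}

\begin{proof}
The case $q=2$ is clear. For $q\ge3$ and $r>s$, the Heisenberg group over $\Z/p^s$ is a quotient of $Q_2^{p^r}$. Its standard generators satisfy $(xy)^a=x^ay^a[y,x]^{a(a-1)/2}$, and their commutator has order $p^s$. So an element $a\in Z_q$ satisfies $a(a-1)\equiv0$ modulo $p^s$ for all $s$.
\end{proof}

For $a\in Z^r$ let $T^\bullet_{r,a}$ be the homotopy fiber of $B\Pi_\bullet\to BQ^{p^r}_\bullet$ over $a$. For $a\in Z_q$ these fibers form a tower as $r$ varies.

\begin{proposition}\label{prop:stalks}
For every $a\in Z_q$, the inclusion of the constant maps
\[
\cC\longrightarrow\colim_r|\cC^{T^\bullet_{r,a}}|
\]
is an isomorphism on mod $p$ homology.
\end{proposition}

\begin{proof}
The statement concerns only the underlying groupoid of $\cC$. The spaces $T_{r,a}^k$ are connected, so we may assume that $\cC=BG$.

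If $a=0$, then $T^\bullet_{r,0}=B\Pi_\bullet^{p^r}$ and the target is the homotopy orbit space $\Germ_{\{p\}}(G)_{hG}$. The claim follows from Proposition \ref{prop:germs}.

The case $a=1$ reduces to this one by symmetry. The group $F_k$ is obtained from the contractible groupoid on the set $[k]$ by identifying all the objects. So $BF_k$ is the unreduced suspension of the set $[k]$, naturally in $[k]$, and its two poles are the points $0$ and $1$ of the totalization. Exchanging the poles is an automorphism of $BF_\bullet$. It induces compatible automorphisms of $B\Pi_\bullet$ and of all the $BQ_\bullet^{p^r}$, and these interchange $0$ and $1$.

By Lemma \ref{lem:cocycles} it remains to treat $q=2$ and arbitrary $a$. Let $\mathcal O$ be the category of $G$-sets $G/A$ with $A$ finitely generated abelian. If $T$ is a connected space with finitely generated abelian fundamental group, then
\[
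\hocolim_{G/A\in\mathcal O}\bigl((G/A)_{hG}\bigr)^T\longrightarrow BG^T
\]
is an equivalence. Indeed, its fiber over a homomorphism with image $A'$ is the homotopy colimit of the representable functor $G/A\mapsto(G/A)^{A'}$, which is contractible. This equivalence is natural in $T$ and applies to the point. So we may assume that $G=A$ is abelian.

There is then a natural short exact sequence of grouplike $E_\infty$-spaces
\[
BA\longrightarrow BA^{T^k_{r,a}}\longrightarrow\Hom(\Pi_k^{p^r},A).
\]
Realizing and passing to the colimit gives a fibration of connected infinite loop spaces with fiber $BA$ and base $\Germ_{\{p\}}(A)$. The base is $\F_p$-acyclic by Proposition \ref{prop:germs}, so the inclusion of the fiber is a mod $p$ homology isomorphism.
\end{proof}

For a $T(n)$-local spectrum $E$ put $C(Z_q,E)=\colim_rE^{Z^r}$. Fix a finite spectrum $V$ of type $n$ and write $h_*(E)=[\Sigma^*V,E]$. On $T(n)$-local spectra this functor commutes with filtered colimits and detects equivalences. In particular $h_*C(Z_q,E)$ is the group of locally constant functions $Z_q\to h_*(E)$.

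\begin{theorem}\label{thm:kq}
For every symmetric monoidal groupoid $\cC$ there is a natural equivalence
\[
Lk_q(\cC)\simeq C(Z_q,LK(\cC)),
\]
under which $\epsilon_a$ is evaluation at $a$. In particular $(\epsilon_0,\epsilon_1)\colon k_q(\cC)\to K(\cC)\times K(\cC)$ is a $T(n)$-equivalence for $q\ge3$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:descent} gives equivalences
\[
Lk_q(\cC)\simeq\prod_{a\in Z^r}|LK(\cC^{T^\bullet_{r,a}})|
\]
that are compatible as $r$ varies. The constant maps therefore induce maps $LK(\cC)^{Z^r}\to Lk_q(\cC)$, and in the colimit a map
\[
\sigma\colon C(Z_q,LK(\cC))\longrightarrow Lk_q(\cC).
\]
Let $P_{r,a}$ be the cofiber of $LK(\cC)\to|LK(\cC^{T^\bullet_{r,a}})|$. The cofiber of $\sigma$ is then $\colim_r\prod_{a\in Z^r}P_{r,a}$.

A mod $p$ homology isomorphism of $E_\infty$-spaces induces one on all iterated bar constructions, and hence a mod $p$ equivalence on $K$. Proposition \ref{prop:stalks} thus gives $\colim_rh_*(P_{r,a})=0$ for every $a\in Z_q$. Now take $b\in Z^r$ and $y\in h_*(P_{r,b})$. For $s\ge r$, consider the set of points $a\in Z^s$ over $b$ for which the image of $y$ in $h_*(P_{s,a})$ is non-zero. These finite sets form a tower with empty limit, so one of them is empty. Hence $y$ dies in the colimit, and $\sigma$ is an equivalence.

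Finally, a point $a\in\Tot B\Pi_\bullet$ gives compatible base points of the spaces $T^\bullet_{r,a}$. So $\epsilon_a$ factors through the factor indexed by $a$ for every $r$, and on that factor it is left inverse to the inclusion of the constant maps.
\end{proof}

\subsection{Comparison with the spaces $X_q$}
Let $G_-$ be a stable family, and let $\tilde k_q$ be the fiber of $\epsilon_0\colon k_q(\cG)\to K(\cG)$. It is a connected spectrum, since $\epsilon_0$ has a section and is bijective on $\pi_0$. Consider the square of $E_\infty$-spaces
\begin{equation}\label{eq:square}
\begin{CD}
\bigsqcup_mB(q,G_m)_{h\Sigma_m} @>>> \bigsqcup_mB(q,G_m)_{hG_m}\\
@VVV @VVV\\
\bigsqcup_mB\Sigma_m @>>> \bigsqcup_mBG_m .
\end{CD}
\end{equation}
Let $\rho$ be the group completion of its left vertical map. The square induces an infinite loop map $\hofib\rho\to\Omega^\infty\tilde k_q$. The inclusion $\P\subset\I$ induces an infinite loop map $\hofib\rho\to X_q$, as in \cite[Section 3]{AGLT}.

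\begin{proposition}\label{prop:compare}
The maps $X_q\leftarrow\hofib\rho\to\Omega^\infty\tilde k_q$ are mod $p$ homology isomorphisms. Hence the spectrum of $X_q$ is $p$-adically equivalent to $\tilde k_q$.
\end{proposition}

\begin{proof}
Form the telescopes of the four monoids in \eqref{eq:square} under stabilization. Both vertical maps then have fiber $B(q,G_\infty)$, and by Theorem \ref{thmA}(1) the fundamental groups of the bases act trivially on its mod $p$ homology. By the group completion theorem \cite{MS}, each telescope maps to the corresponding group completion by a homology isomorphism. Zeeman's comparison theorem \cite{Zeeman} now shows that the compatible maps from $B(q,G_\infty)$ to $\hofib\rho$ and to $\Omega^\infty\tilde k_q$ are mod $p$ homology isomorphisms. The composite $B(q,G_\infty)\to\hofib\rho\to X_q$ agrees with $\iota$ on homology, because it does so on each $B(q,G_m)$. It is an isomorphism by Theorem \ref{thmA}(1).
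\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The maps in Proposition \ref{prop:compare} are natural in the cosimplicial group $\Pi_\bullet$. With $F_\bullet$ in place of $\Pi_\bullet$, the same proof works with integral coefficients, since $G_\infty$ acts trivially on $H_*(BG_\infty)$. It identifies $\hocolim_\I BG_-$ with the infinite loop space of the fiber of $\epsilon_0$. Moreover $\epsilon_1$ maps this space by an equivalence to $\Omega^\infty_0K(\cG)\simeq BG_\infty^+$, because its composite with the map from $BG_\infty$ is the group completion map.

By naturality, the map $X_q\to BG_\infty^+$ therefore corresponds $p$-adically to the restriction of $\epsilon_1$ to $\tilde k_q$. For $q=2$, its composite with $\phi^a$ corresponds to the restriction of $\epsilon_a$. For any spectrum $E$ we have $v_n^{-1}\pi_*(\Omega^\infty E;V)=h_*(LE)$. By Theorem \ref{thm:kq}, $h_*(L\tilde k_q)$ is the group of locally constant functions $Z_q\to h_*(LK(\cG))$ that vanish at $0$. Both statements now follow from Lemma \ref{lem:cocycles}.
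\end{proof}

\begin{remark}
Theorem \ref{thmB}(1) fails at height $n=0$. Take $G_m=GL_m(\Z)$. By the spectral sequence in the proof of Lemma \ref{lem:trivial}, $\pi_1X_q$ is the group of $\mathcal M$-coinvariants of $H_1(B(q,G_\infty))$. The sum of the matrix entries of $\ell$ is defined on these coinvariants, and it is non-zero on the class in \eqref{eq:ell}. So $\pi_1X_q\otimes\Q\ne0$ for every $q$, whereas $K_1(\Z)$ is finite.
\end{remark}

\section{Symmetric groups and algebraically closed fields}\label{sec:applications}

\begin{proof}[Proof of Corollary \ref{corC}(1)]
By Theorem \ref{thmA}(2), $B(q,\Sigma_\infty)^+\simeq X_q$. The space $B(q,\Sigma_m)$ is the homotopy colimit of the spaces $BH$ over the contractible poset of subgroups $H\subset\Sigma_m$ of class less than $q$, so it is rationally acyclic. Hence $X_q$ is a connected infinite loop space with torsion homotopy groups. Like $Q_0(\S^0)$, it is the weak product of its localizations at the primes.

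The map $BC_p\to B(q,\Sigma_p)\to X_q$ extends to an infinite loop map $Q(BC_p)\to X_q$. Its composite with $X_q\to Q_0(\S^0)$ is the Kahn--Priddy map, which has a section after localization at $p$ \cite{KP}. So $X_q\to Q_0(\S^0)$ has a section as a map of spaces, and $X_q\simeq Q_0(\S^0)\times W_q$, where $W_q$ is the homotopy fiber. The last assertion is Theorem \ref{thmB}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}(2)]
Here $\Pi_k=\Z^k$ and $\cG$ is the groupoid of finite-dimensional $F$-vector spaces. Let $\mathcal U_k\subset\cG^{B\Pi_k}$ be the groupoid of unipotent representations. By the decomposition into generalized eigenspaces, tensoring with characters exhibits $\cG^{B\Pi_k}$ as the coproduct of copies of $\mathcal U_k$ indexed by $\Hom(\Pi_k,F^\times)$. This is natural in $k$, so
\[
k_2(\cG)\simeq BF^\times_+\wedge|K(\mathcal U_\bullet)| .
\]

We have $|\mathcal U_\bullet|=\bigsqcup_m(B^u_m)_{hGL_m(F)}$, where $B_m^u\subset B(2,GL_m(F))$ consists of the tuples of unipotent matrices. A unipotent matrix $g$ has a unique unipotent $p$-th root, and this root is a polynomial in $g$. So every simplex of $B_m^u$ lies in a least uniquely $p$-divisible abelian group of unipotent matrices. Thus $B^u_m$ is the homotopy colimit of the classifying spaces of these groups over a contractible poset, and it is $\F_p$-acyclic. It follows that $|K(\mathcal U_\bullet)|\to K(F)$ is a $p$-adic equivalence, and that $\tilde k_2$ is $p$-adically equivalent to $BF^\times\wedge K(F)$.

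The space $BF^\times$ is $p$-adically equivalent to $\mathbb{CP}^\infty$, and $K(F)$ is $p$-adically equivalent to $ku$ by Suslin's theorems \cite{Su1,Su2}. By Theorem \ref{thmA}(1) and Proposition \ref{prop:compare}, $B(2,GL_\infty(F))$ therefore has the mod $p$ homology of $\Omega^\infty(\mathbb{CP}^\infty\wedge ku)$. This space is $B(2,U)\simeq\prod_{j\ge1}BU\langle2j\rangle$ by \cite{Gr1}.
\end{proof}

\end{document}
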